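\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Cc}{\mathscr{C}_c^\infty}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\fko}{\mathfrak{o}}
\newcommand{\fks}{\mathfrak{s}}
\newcommand{\fku}{\mathfrak{u}}
\newcommand{\fkv}{\mathfrak{v}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\nat}{\natural}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
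\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Howe vectors and the refined Gan--Gross--Prasad formula]{Howe vectors and the refined Gan--Gross--Prasad formula for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wei Zhang's theorem on the conjecture of Ichino--Ikeda and N.~Harris for $U(n)\times U(n+1)$. His truncated expansions of local spherical characters are replaced by two exact computations with characters of congruence subgroups. His conditions at the non-split finite places are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

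In \cite{Zh}, Wei Zhang proved the refined Gan--Gross--Prasad conjecture for unitary groups under local conditions. The hard part of his proof compares two distributions at the non-split finite places. We make this comparison by an elementary argument and write out the resulting proof of his theorem in full. No result of \cite{Zh} is used.

\subsection{The conjecture of Ichino--Ikeda and N.~Harris.}
Fix a quadratic extension $E/F$ of number fields, with quadratic character $\eta$, and put $\BA=\BA_F$. Fix also Hermitian spaces $W\subset V$ of dimensions $n$ and $n+1$. The group $H=U(W)$ sits diagonally in $G=U(W)\times U(V)$. Let $\pi=\pi_n\otimes\pi_{n+1}$ be a cuspidal automorphic representation of $G(\BA)$, tempered at every place, and let $\Pi=\Pi_n\otimes\Pi_{n+1}$ be its base change to $E$. Put
$$
\sL(s,\pi)=\Delta_{n+1}\frac{L(s,\Pi_n\times\Pi_{n+1})}{L(s+\frac12,\pi,\Ad)},\qquad \Delta_{n+1}=\prod_{i=1}^{n+1}L(i,\eta^i).
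$$
The period $\sP(\phi)=\int_{H(F)\bs H(\BA)}\phi(h)\,dh$ and the Petersson product on $G(F)\bs G(\BA)$ are formed with Tamagawa measures. Factor $dh=\prod dh_v$ and $\pair{\,,}_{Pet}=\prod\pair{\,,}_v$, and set
$$
\alpha_v(u,u')=\int_{H(F_v)}\pair{\pi_v(h)u,u'}_v\,dh_v,\qquad \alpha_v^\nat=\alpha_v/\sL(\tfrac12,\pi_v).
$$
We take the following facts as known.
\begin{itemize}
\item[(A1)] $\dim\Hom_{H(F_v)}(\pi_v,\BC)\le1$ (\cite{AGRS}, \cite{SZ}).
\item[(A2)] Harish-Chandra's function $\Xi$ of $G(F_v)$ is integrable on $H(F_v)$, so $\alpha_v$ converges. The form $\alpha_v$ is positive semidefinite. For almost all $v$, $\alpha_v^\nat(u,u)=\vol(H(\CO_v))$ for a spherical unit vector $u$ (\cite{II}, \cite{H}).
\item[(A3)] If $\Hom_{H(F_v)}(\pi_v,\BC)\ne0$, then $\alpha_v\ne0$. For finite $v$ this is \cite[\S6.4]{SV}. At the archimedean places met below, either $H(F_v)$ is compact and this is clear, or Proposition \ref{prop split} applies.
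\end{itemize}
When $\Pi$ is cuspidal, the conjecture (\cite{II}, \cite{H}) says that
\begin{equation}\label{main}
\frac{|\sP(\phi)|^2}{\pair{\phi,\phi}_{Pet}}=\frac c4\,\sL(\tfrac12,\pi)\prod_v\frac{\alpha_v^\nat(\phi_v,\phi_v)}{\pair{\phi_v,\phi_v}_v}\qquad(0\neq\phi=\otimes\phi_v\in\pi)
\end{equation}
holds with $c=1$.

\subsection{Main result.}
We work under the two running hypotheses of \cite{Zh}.
\begin{itemize}
\item[{\bf RH(I)}] Let $\sigma$ be a cuspidal representation of a unitary group in $k$ variables, supercuspidal at a split place. Then $\sigma$ occurs with multiplicity one, its base change $\sigma_E$ exists and is unitary cuspidal, and $L(s,\sigma_E,\As^{(-1)^{k-1}})$ has a simple pole at $s=1$. If two such representations (possibly of different unitary groups) are nearly equivalent, then at each place they lie in one generic Vogan L-packet.
\item[{\bf RH(II)}] Among the members of a generic local Vogan L-packet that live on relevant pure inner forms of $G$, at most one has a non-zero $H$-invariant linear form.
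\end{itemize}
As in \cite{Zh}, base change is understood place by place: $\Pi_v$ is the local base change of $\pi_v$ (see \cite{Mok}, \cite{KMSW}). Thus $\Pi_v$ is tempered, and $\Pi_v=\pi_v\otimes\ov\pi_v$ for split $v$.

\begin{thm}\label{thm main}
Assume {\bf RH(I)} and {\bf RH(II)}. Let $\pi$ be a tempered cuspidal automorphic representation of $G(\BA)$ that is supercuspidal at a split place $v_0$.
\begin{itemize}
\item[(1)] If all archimedean places of $F$ split in $E$, then \eqref{main} holds with $c=1$.
\item[(2)] If $G(F_\infty)$ is compact, then \eqref{main} holds with a non-zero constant $c=c_{\pi_\infty}$ that depends only on $\pi_\infty$.
\end{itemize}
\end{thm}

\begin{remark}
This is \cite[Theorem 1.2]{Zh} with its conditions (ii) and (iii) removed. Those conditions ask that $H(F_v)$ be compact or $\pi_v$ supercuspidal at each non-split $v$ that is ramified for $\pi$ or has small residue characteristic.
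\end{remark}

\begin{remark}
Only the proof is new. Beuzart-Plessis removed (ii) and (iii) in case (1) by adding a local trace formula to Zhang's truncated expansion \cite{BP1}. In \cite{BP2} he gave a second proof, which also yields $c=1$ in case (2). It rests on an explicit Plancherel formula for $\GL_n(F_v)\bs\GL_n(E_v)$, two local trace formulae, and a preliminary comparison obtained by global means. The condition at $v_0$ was removed in \cite{BLZZ} and \cite{BCZ}. The proof below uses no expansion of spherical characters, no regularized orbital integral, no spectral decomposition of a local group or symmetric space, and no globalization of local representations.
\end{remark}

\subsection{Outline of proof.}
The frame is that of \cite{JR} and \cite{Zh}. Besides (A1)--(A3) and the classical theory of Rankin--Selberg and Asai integrals, we quote the comparison of trace formulae built for the unrefined conjecture in \cite{Y}, \cite{ZhF} and \cite{X} (Theorems \ref{thm transfer}, \ref{thm rtf} and \ref{thm fourier}). It reduces Theorem \ref{thm main} to a local task: at each of finitely many places, find one pair of matching functions $f,f'$ on which the two spherical characters $J_{\pi_v}$ and $I_{\Pi_v}$ can be compared.

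Let $v$ be finite and non-split. Zhang's idea is to use functions near the identity whose Fourier transforms have constant orbital integrals on a large set. We obtain such functions by dilating a single pair: the characteristic function of a ball around a regular nilpotent matrix, and any transfer of it. After Fourier transform, both become finite combinations of characters of small congruence subgroups. By an observation of Howe \cite{Ho}, if such a character is trivial on its intersection with some conjugate of a fixed open subgroup, then its parameter is nearly nilpotent. We use this twice.
\begin{itemize}
\item On the general linear group, the characters that survive are conjugate to one another. Each occurs in $\Pi_v$ on a single line, and on that line all the integrals in $I_{\Pi_v}$ are volumes.
\item On the unitary group, the observation shows that further dilation does not change the value of $J_{\pi_v}$. The limit is then given by Fourier inversion.
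\end{itemize}

The lines just mentioned are spanned by the well-known Howe vectors (\cite{Ro}, \cite{Ba}). Decompositions of test functions into such characters are standard in the orbit method. See \cite{NV} for spherical characters of real groups in the stable range, and \cite{Ham} for $p$-adic $\mathrm{PGL}_2\times\GL_1$. Our unitary argument was suggested by the description of the depth projector in \cite{BKV}, which we do not use. Its Parseval step comes from \cite[\S9]{Zh}.

\subsection{Structure of this paper.}
After the conventions of \S2, we recall in \S3 how periods on the general linear group factor. In \S4 we reduce Theorem \ref{thm main}(1) to a local statement and prove that statement at split places. Case (2) is in \S5. The non-split finite places occupy \S\S6--8, and the main new arguments are Theorems \ref{thm gl} and \ref{thm u}.

\part{Global theory}

\section{Measures and notations}

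\subsection{The general linear group.}
Fix once and for all a non-trivial character $\psi$ of $\BA/F$ and an algebraic integer $\tau\in E^\times$ with $\ov\tau=-\tau$. Put
$$
\psi_E(x+\tau y)=\psi(y),\qquad \nu=n(n+1)/2 .
$$
Unlike the character used in \cite{Zh}, $\psi_E$ is trivial on $\BA$. Give $F_v$ the self-dual measure and $E_v$ the measure $dx\,dy$.

Over either ring, write $|g|=|\det g|$. Give $\GL_k$ the measure $|g|^{-k}\prod dg_{ij}$ and its upper unipotent subgroup $N_k$ the measure $\prod du_{ij}$. An additive character is extended to $N_k$ through $\sum u_{i,i+1}$. We embed $\GL_{k-1}$ in $\GL_k$ as the upper left block and write $\eta(g)$ for $\eta(\det g)$.

Let $e=(0,\dots,0,1)$, of whatever length is needed, and $P_k=\{g\in\GL_k:eg=e\}$. An element of $P_k$ is $u(x)g$, with $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $g\in\GL_{k-1}$, and $dp=dx\,dg$ is a right Haar measure. Thus $N_k\bs P_k=N_{k-1}\bs\GL_{k-1}$. If $s_y\in \GL_k$ is a matrix with last row $y$, then
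\begin{equation}\label{row}
dg=|ps_y|^{-1}\,dp\,dy\qquad(g=ps_y,\ p\in P_k).
\end{equation}

Put $G'=\Res_{E/F}(\GL_n\times\GL_{n+1})$. It contains $H_1=\Res_{E/F}\GL_n$ diagonally, and $H_2=\GL_n\times\GL_{n+1}$. On $H_2$ we use the character $\eta(h_n,h_{n+1})=\eta(h_n)^{n-1}\eta(h_{n+1})^n$.

\subsection{Unitary groups.}
After rescaling the Hermitian form, $V$ has an orthogonal basis whose first $n$ vectors span $W$ and whose last vector has norm $1$. We write matrices in this basis. Let $\fku$ be the space of self-adjoint endomorphisms of $V$, and let $\fks=M_{n+1}(F)$. At each place, both carry the self-dual measure for $\psi(\tr XY)$. The Cayley map is
$$
\fkc(X)=(1+\tau X)(1-\tau X)^{-1}.
$$
Normalize the measure on $U(V)(F_v)$ so that $\fkc:\fku\dashrightarrow U(V)$ has Jacobian $1$ at $0$, and do the same for $U(W)$.

Throughout, $S$ is a sufficiently large finite set of places, and a superscript $S$ removes the places in $S$. For each reductive group $R$ above, the Tamagawa measure is the product of our measures at $v\in S$ and of a measure on $R(\BA^S)$. Let $\fkv_R$ be the volume of $R(\CO^S)$ for the latter. The only value we need follows from the order of a finite unitary group:
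\begin{equation}\label{tam}
\fkv_G/\fkv_H=\fkv_{U(V)}=1/\Delta_{n+1}^S .
\end{equation}

\section{Local factorization of periods}

Realize $\Pi_n$ and $\Pi_{n+1}$ in their Whittaker models for $\ov\psi_E$ and $\psi_E$ respectively. For $k=n,n+1$ and $w,w'\in\Pi_{k,v}$, put
$$
\vartheta_v(w,w')=\int_{N_k(E_v)\bs P_k(E_v)}w\,\ov{w'}\,dp,\qquad
\beta_v(w)=\int_{N_k(F_v)\bs P_k(F_v)}w(p)\eta(p)^{k-1}dp .
$$
The same letters denote the products of these forms on $\Pi_v$. Put also
$$
\lambda_v(w_n\otimes w_{n+1})=\int_{N_n(E_v)\bs\GL_n(E_v)}w_n(g)w_{n+1}(g)\,dg .
$$
These integrals converge absolutely and define non-zero continuous forms, and $\vartheta_v$ is an invariant inner product (\cite{JS}, \cite{JPSS}, \cite{GJR}, \cite{J}). The local spherical characters are the following sums over orthonormal bases:
$$
I_{\Pi_v}(f')=\sum_w\lambda_v(\Pi_v(f')w)\ov{\beta_v(w)},\qquad J_{\pi_v}(f)=\sum_u\alpha_v(\pi_v(f)u,u).
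$$

Globally, let $\lambda(\phi)$ be the period of $\phi\in\Pi$ over $H_1$, and $\beta(\phi)$ its period against $\eta$ over $H_2$ modulo the center. The Petersson product on $\Pi$ is also taken modulo the center. With Tamagawa measures and orthonormal bases, put
$$
I_\Pi(f')=\sum_\phi\lambda(\Pi(f')\phi)\ov{\beta(\phi)},\qquad J_\pi(f)=\sum_\phi\sP(\pi(f)\phi)\ov{\sP(\phi)}.
$$
Outside $S$ our test functions will always be
\begin{equation}\label{unit}
f'^S=(\fkv_{H_1}\fkv_{H_2})^{-1}1_{G'(\CO^S)},\qquad f^S=\fkv_H^{-2}\,1_{G(\CO^S)}.
\end{equation}
The next statement is classical. We recall its derivation to fix the constant.

\begin{prop}\label{prop factor}
Each $\beta_v$ is $(H_2(F_v),\eta)$-equivariant, and
$$
I_\Pi(f')=\frac{L^S(\frac12,\Pi_n\times\Pi_{n+1})}{L^S(1,\pi,\Ad)}\prod_{v\in S}I_{\Pi_v}(f'_v).
$$
\end{prop}

\begin{proof}
We consider vectors $\phi$ whose Whittaker function is $w_S=\prod_{v\in S}w_v$ times the normalized spherical one. By \cite{JPSS},
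$$
\lambda(\phi)=\fkv_{H_1}L^S(\tfrac12,\Pi_n\times\Pi_{n+1})\prod_{v\in S}\lambda_v(w_v).
$$
The mirabolic Eisenstein series on $\GL_k$ attached to $\Phi_S\otimes1_{(\CO^S)^k}$ has residue $k^{-1}\int\Phi_S$ at $s=1$ (\cite[\S4]{JS}). By \cite{Fl}, its integral against $\phi\,\eta^{k-1}$, for $\phi\in\Pi_k$, is
$$
\fkv_{\GL_k}L^S(s,\Pi_k,\As^{(-1)^{k-1}})\int_{N_k(F_S)\bs\GL_k(F_S)}w_S(g)\Phi_S(eg)\eta(g)^{k-1}|g|^s\,dg .
$$
Take residues at $s=1$, apply \eqref{row}, and let $\Phi_S$ tend to the Dirac mass at $e$. This gives
$$
\beta(\phi)=k\,\fkv_{\GL_k}\Res_{s=1}L^S(s,\Pi_k,\As^{(-1)^{k-1}})\prod_{v\in S}\beta_v(w_v).
$$
The residue is non-zero by {\bf RH(I)}, so each $\beta_v$ inherits the equivariance of $\beta$. The same computation over $E$ (\cite[\S4]{JS}) gives
$$
\pair{\phi,\phi'}_{Pet}=k\,\fkv_{\Res_{E/F}\GL_k}\Res_{s=1}L^S(s,\Pi_k\times\Pi_k^\vee)\prod_{v\in S}\vartheta_v(w_v,w'_v).
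$$
The second residue divided by the first is $L^S(1,\Pi_k,\As^{(-1)^k})=L^S(1,\pi_k,\Ad)$ (\cite[\S7]{GGP}). Finally, $f'^S$ acts on spherical vectors by $\fkv_{G'}/(\fkv_{H_1}\fkv_{H_2})$, so all the volumes cancel.
\end{proof}

\section{Relative trace formulae of Jacquet and Rallis}

\subsection{Matching functions.}
For a matrix $X$ of size $n+1$, let $\delta(X)$ be the matrix with rows $eX^n,\dots,eX,e$. Then $\delta(h^{-1}Xh)=\delta(X)h$ for $h\in\GL_n$. We call $X$ \emph{regular semisimple} if $\delta(X)$ and $\delta({}^tX)$ are invertible.

For $\gamma=(\gamma_n,\gamma_{n+1})\in G'(F_v)$, put $x=\gamma_n^{-1}\gamma_{n+1}$ and $s=x\ov x^{-1}$. We say that $\gamma$ \emph{matches} $g=(g_n,g_{n+1})\in G(F_v)$ if $s$ is regular semisimple and $\GL_n(E_v)$-conjugate to $g_n^{-1}g_{n+1}$. The transfer factor is
$$
\Omega(\gamma)=\eta\big((2\tau)^{-\nu}\det(\ov x)^n\det\delta(s)\big).
$$
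If $x=1+\tau X$ with $X\in\fks$, then $\delta(s)\ov x^n$ has rows $e(1+\tau X)^i(1-\tau X)^{n-i}$. They are obtained from the rows of $\delta(X)$ by the $n$-th symmetric power of a $2\times2$ matrix of determinant $2\tau$. The argument of $\eta$ is therefore $\det\delta(X)$, and
\begin{equation}\label{omega}
\Omega(1,1+\tau X)=\eta(\delta(X)).
\end{equation}
The matrices $(1+\tau X)h$ with $h\in\GL_{n+1}(F_v)$ are dense, so that argument always lies in $F_v$. Our $\Omega$ differs from the factor in \cite[\S2.4]{ZhF} by a constant at each place, and these constants have product $1$.

Functions $f'$ on $G'(F_v)$ and $f$ on $G(F_v)$ \emph{match} if
$$
\Omega(\gamma)\int_{H_1\times H_2}f'(h_1^{-1}\gamma h_2)\eta(h_2)\,dh_1\,dh_2=\int_{H\times H}f(h^{-1}gh')\,dh\,dh'
$$
whenever $\gamma$ matches $g$. The same definition applies to the group $G_{W'}$ formed from any Hermitian space $W'$ of dimension $n$. A \emph{transfer} of $f'$ is a tuple $(f_{W'})_{W'}$ of functions that match it.

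\begin{thm}\label{thm transfer}
\begin{itemize}
\item[(i)] {\rm(\cite{Y})} For $S$ large, the functions \eqref{unit} match place by place, and their transfer to the other local Hermitian space is zero.
\item[(ii)] {\rm(\cite[Theorem 2.6]{ZhF})} At a finite place, every $f'\in\Cc(G'(F_v))$ has a transfer.
\item[(iii)] {\rm(\cite[\S\S2--3]{X})} At an archimedean place, consider the Schwartz functions $f'$ that have a Schwartz transfer $(f_{W'})$. These $f'$ are dense in the Schwartz space of $G'(F_v)$, and the components $f_W$ of their transfers are dense in that of $G(F_v)$.
\end{itemize}
\end{thm}

\subsection{The comparison of trace formulae.}
At a split place we identify $G$ with $\GL_n\times\GL_{n+1}$ by the first projection, and $G'$ with $G\times G$. A factorizable test function is \emph{nice} (\cite[\S\S2.2--2.3]{ZhF}) if it has the following two properties.
\begin{itemize}
\item At $v_0$, its integral over the center against the central character is a supercuspidal matrix coefficient.
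\item At a second split place $v_1$, it is supported in the $Z$-regular semisimple locus.
\end{itemize}
We only need to know that this locus is a non-empty Zariski open set in $G$, and that the one in $G'$ is its inverse image under $(\gamma_1,\gamma_2)\mapsto\gamma_1\gamma_2^{-1}$.

\begin{thm}[{\cite[\S2.4]{ZhF}}]\label{thm rtf}
Let $f'$ be nice, with a nice transfer $(f_{W'})$. Then
$$
I_\Pi(f')=4\sum_{W'}\sum_{\pi'}J_{\pi'}(f_{W'}),
$$
where $\pi'$ runs over the cuspidal representations of $G_{W'}(\BA)$ that are nearly equivalent to $\pi$ and isomorphic to it at $v_0$.
\end{thm}

The factor $4$ is the Tamagawa number of the center $U(1)\times U(1)$ of $G$. It appears because we do not divide by the center in the Petersson product of $\pi'$. The theorem remains true with Schwartz functions at the archimedean places (\cite[\S12]{X}; see also the appendix of \cite{BP1}). This extension and Theorem \ref{thm transfer}(iii) are used only in \S5.

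If some $\alpha_v$ vanishes, then $\sP=0$ by (A3), and both sides of \eqref{main} are zero. \emph{From now on we assume that $\alpha_v\ne0$ for all $v$.} By (A1) there is a constant $C$ such that, on $\pi^{G(\CO^S)}=\bigotimes_{v\in S}\pi_v$,
$$
\sP(\phi)\ov{\sP(\phi')}=C\prod_{v\in S}\alpha_v(\phi_v,\phi'_v).
$$
Here the local inner products at $v\in S$ multiply to the Petersson product. By (A2), formula \eqref{main} for vectors fixed by $G(\CO^S)$ is equivalent to
\begin{equation}\label{goal}
C=\tfrac c4\,\fkv_H\,\sL^S(\tfrac12,\pi).
\end{equation}

\begin{cor}\label{cor id}
Let $f'$ be nice, with a nice transfer whose $W$-component is $f$, and let both be given by \eqref{unit} outside $S$. Then
$$
C\prod_{v\in S}J_{\pi_v}(f_v)=\tfrac14\,\fkv_H\,\sL^S(\tfrac12,\pi)\prod_{v\in S}I_{\Pi_v}(f'_v).
$$
\end{cor}

\begin{proof}
Suppose that $(W',\pi')$ contributes to Theorem \ref{thm rtf}. For each $v$, both $\pi'_v$ and $\pi_v$ have invariant linear forms, and they lie in one generic packet by {\bf RH(I)}. By {\bf RH(II)}, $(W'_v,\pi'_v)\simeq(W_v,\pi_v)$. The Hasse principle and multiplicity one give $(W',\pi')=(W,\pi)$. Hence $I_\Pi(f')=4J_\pi(f)$. Now $J_\pi(f)=\fkv_G\fkv_H^{-2}C\prod_{v\in S}J_{\pi_v}(f_v)$, and we conclude by \eqref{tam} and Proposition \ref{prop factor}.
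\end{proof}

\subsection{Reduction to a local statement.}
Transfer on Lie algebras commutes with the Fourier transform up to a constant $\kappa_v$ (Theorem \ref{thm fourier} below). By \cite[\S3.4.2]{Ch} this constant has the form
\begin{equation}\label{kappa}
\kappa_v=\epsilon(\tfrac12,\eta_v,\psi_v)^{a_0}\,\eta_v(b_0),
\end{equation}
with $a_0\in\mathbb Z$ and $b_0\in F^\times$ independent of $v$. Their values depend on the normalizations and do not matter here. We define $\kappa_v$ by \eqref{kappa} at every place. Then $\kappa_v=1$ if $v$ is split or $v\notin S$, and $\prod_v\kappa_v=1$.

\begin{thm}\label{thm local}
\begin{itemize}
\item[(1)] Let $v$ be split, let $f_1,f_2\in\Cc(G(F_v))$, and put $f_2^\vee(g)=f_2(g^{-1})$. Then $f'=f_1\otimes f_2$ matches a positive multiple $f$ of $f_1*f_2^\vee$, and $I_{\Pi_v}(f')=J_{\pi_v}(f)$.
\item[(2)] Let $v$ be finite and non-split. There are matching functions $f',f$ with $I_{\Pi_v}(f')=1$ and $J_{\pi_v}(f)=\kappa_v$.
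\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm main}(1), assuming Theorem \ref{thm local}]
Let $S$ contain $v_0$ and a second finite split place $v_1$. At non-split $v\in S$, use the functions of part (2). At split $v\in S$, use part (1), choosing $f_1,f_2$ as follows so that $J_{\pi_v}(f_v)\ne0$.
\begin{itemize}
\item At $v_0$, pick $u$ with $\alpha_{v_0}(u,u)\ne0$. Let the integral of $f_1$ against the central character be $\ov{\pair{\pi_{v_0}(g)u,u}}$, and let $f_2=\ov f_1$. Then $\pi_{v_0}(f_{v_0})$ is a positive multiple of the projection on $\BC u$.
\item At $v_1$, the non-zero distribution $J_{\pi_{v_1}}$ is a locally integrable function (Lemma \ref{lem IZ}). So it is non-zero on some $f_1$ with $Z$-regular semisimple support. Let $f_2$ be the characteristic function of a small compact open subgroup.
\item Elsewhere, take any $f_1$ with $J_{\pi_v}(f_1)\ne0$, and $f_2$ close to the Dirac mass at $1$.
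\end{itemize}
The resulting functions are nice. By Theorem \ref{thm transfer}(i) and (ii), $f$ extends to a transfer of $f'$. Corollary \ref{cor id} gives \eqref{goal} with $c=\prod_v\kappa_v^{-1}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm local}: split places.}
In this subsection $F$ denotes $F_v$, and we drop the index $v$. We have $E=F\times F$ and $\tau=(\tau_1,-\tau_1)$, and $\psi_E(z_1,z_2)=\psi_1(z_1-z_2)$ with $\psi_1(z)=\psi(z/2\tau_1)$. Call \emph{standard} the measures on $\GL_k(F)$, $N_k(F)$ and $P_k(F)$ built as in \S2.1 from the self-dual measure for $\psi_1$. We use them until the last proof of this subsection.

The main point is Proposition \ref{prop split}, which is known (\cite[\S4]{Zh}, \cite[\S18.4]{SV}). In the spirit of the unfolding in \cite{SV}, we deduce it from the orthogonality relations of Duflo and Moore \cite{DM} for $P_n$, which we prove directly.

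Write $(D^s\varphi)(g)=|g|^s\varphi(g)$. The group $P_k$ acts on $L^2(N_k\bs P_k,\psi_1)$ by right translation.

\begin{lem}\label{lem DM}
For $\varphi,\varphi'\in L^2(N_k\bs P_k,\psi_1)$ we have, in $[0,\infty]$,
$$
\int_{P_k}|\pair{p\varphi,\varphi'}|^2\,dp=\|\varphi\|^2\,\|D^{-1/2}\varphi'\|^2 .
$$
\end{lem}

\begin{proof}
The case $k=1$ is trivial. To pass from $k$ to $k+1$, view $\varphi,\varphi'$ as functions on $\GL_k$, and put $\varphi_y(p)=\varphi(ps_y)$ for $p\in P_k$. By \eqref{row}, we have $\|\varphi\|^2=\int\|(D^{-1/2}\varphi)_y\|^2dy$ and
\begin{equation}\label{coef}
\pair{u(x)g\,\varphi,\varphi'}=\int_{F^k}\psi_1(yx)M(y,g)\,dy,
\end{equation}
where $M(y,g)=\int_{N_k\bs P_k}\varphi(ps_yg)\ov{\varphi'(ps_y)}\,|ps_y|^{-1}dp$. Substitute $g=s_y^{-1}ps_z$. For any real $s$,
\begin{equation}\label{subst}
M(y,g)=|g|^s\pair{p(D^{-s}\varphi)_z,(D^{s-1}\varphi')_y},\qquad |g|\,dg=|s_y|^{-1}dp\,dz .
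\end{equation}
By Plancherel's theorem on $F^k$, the integral over $P_{k+1}$ equals $\iint|M(y,g)|^2dg\,dy$. By \eqref{subst} with $s=\frac12$ and the induction hypothesis, this is
\[
\iint\|(D^{-1/2}\varphi)_z\|^2\,\|(D^{-1}\varphi')_y\|^2\,dz\,dy=\|\varphi\|^2\|D^{-1/2}\varphi'\|^2.\qedhere
\]
\end{proof}

Realize $\pi_n$ and $\pi_{n+1}$ in their Whittaker models for $\ov\psi_1$ and $\psi_1$. Define $\vartheta_0$ and $\lambda_0$ on $\pi$ by the formulae of \S3 with $F$ in place of $E$, and form $\alpha$ with the inner product $\vartheta_0$.

\begin{prop}\label{prop split}
For $w,w'\in\pi$ we have $\alpha(w,w')=\lambda_0(w)\ov{\lambda_0(w')}$.
\end{prop}

\begin{proof}
Let $w=w_1\otimes w_2$ and $w'=w_1'\otimes w_2'$. For $g=s_y^{-1}ps_z\in\GL_n(F)$, the invariance of $\vartheta_0$ gives
$$
\vartheta_0(\pi_n(g)w_1,w_1')=\pair{p(w_1)_z,(w_1')_y}=|g|^{1/4}\pair{p(D^{-1/4}w_1)_z,(D^{1/4}w_1')_y}.
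$$
Express $\vartheta_0(\pi_{n+1}(g)w_2,w_2')$ by \eqref{coef} with $x=0$, and use \eqref{subst} with $s=\frac34$. Subject to absolute convergence, $\alpha(w,w')$ equals
$$
\iiint\pair{p(D^{-1/4}w_1)_z,(D^{1/4}w_1')_y}\,\pair{p(D^{-3/4}w_2)_z,(D^{-1/4}w_2')_y}\,|s_y|^{-1}dp\,dz\,dy .
$$
By the polarized form of Lemma \ref{lem DM}, the integral over $p$ is
$$
\int_{N_n\bs P_n}(D^{-1}(w_1w_2))_z\cdot\ov{\int_{N_n\bs P_n}(D^{-1}(w_1'w_2'))_y}\,.
$$
By \eqref{row}, integration over $z$ and $y$ gives $\lambda_0(w)\ov{\lambda_0(w')}$.

It remains to check convergence. Put $A_w(z)=\|(D^{-1/4}w_1)_z\|\,\|(D^{-3/4}w_2)_z\|$. By Cauchy--Schwarz and Lemma \ref{lem DM}, the integral over $p$ of the absolute value is at most $A_w(z)A_{w'}(y)$. By Cauchy--Schwarz again, $(\int A_w)^2$ is at most
$$
\int_{N_n\bs\GL_n}|w_1(g)|^2|g|^{1/2}(1+\|eg\|)^{-n}dg\cdot\int_{N_n\bs\GL_n}|w_2(g)|^2|g|^{-1/2}(1+\|eg\|)^{n}dg .
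$$
We use the standard bound for a tempered Whittaker function on $\GL_k$ (see for example \cite[\S2]{BP2}). For diagonal $a$, put $b_i=|a_i/a_{i+1}|$. There is $d$ such that for every $A$, and uniformly for $g$ in a compact set,
$$
|w(ag)|\ll\prod_{i\le k}|a_i|^{(k+1-2i)/2}\prod_{i<k}(1+|\log b_i|)^d(1+b_i)^{-A}.
$$
Use Iwasawa coordinates and put $a_{n+1}=1$. Each of the two integrals is then dominated by the integral of $\prod_{i\le n}b_i^{i/2}(1+|\log b_i|)^{2d}(1+b_i)^{-n}$ over the diagonal torus, which is finite. The same bound shows that all the functions on $P_n$ used above are square integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}(1)]
First use standard measures on all groups, and put $f_0=f_1*f_2^\vee$. Here $\Omega=1$, and
$$
\int_{G}f_1(h^{-1}\gamma_1g)f_2(h'^{-1}\gamma_2g)\,dg=f_0(h^{-1}\gamma_1\gamma_2^{-1}h'),
$$
so $f'$ matches $f_0$. On $\Pi=\pi\otimes\ov\pi$ we have $\lambda=\lambda_0\otimes\ov\lambda_0$ and $\beta(w\otimes\ov{w'})=\vartheta_0(w,w')$. By Proposition \ref{prop split},
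$$
I_\Pi(f')=\sum_w\lambda_0(\pi(f_1)w)\ov{\lambda_0(\pi(\ov f_2)w)}=\sum_w\lambda_0(\pi(f_0)w)\ov{\lambda_0(w)}=J_\pi(f_0).
$$

Now return to the measures of \S2, and put $b=|2\tau_1|^{1/2}$. On groups over $E$ they are standard. In dimension $d$ they are $b^d$ times standard on $H_2$ and its subgroups, and $b^{-d}$ times standard on unitary groups. The integral $\beta$ is over a space of dimension $n^2$, so $I_\Pi(f')$ is multiplied by $b^{n^2}$. The matching function becomes $f=b^{\dim G+2n^2}f_0$, and $J_\pi$ is multiplied by $b^{-\dim G-n^2}$. Both sides of the identity thus gain the factor $b^{n^2}$.
\end{proof}

\section{The totally definite case}

We deduce Theorem \ref{thm main}(2) from Theorem \ref{thm local}. For $v\mid\infty$, consider the vector space of pairs $(f'_v,f_v)$ of Schwartz functions such that $f_v$ is the $W$-component of a transfer of $f'_v$. The distributions $I_{\Pi_v}$ and $J_{\pi_v}$ are continuous on the Schwartz spaces. They are non-zero, because $\lambda_v,\beta_v,\alpha_v$ are non-zero and the representations are irreducible. By Theorem \ref{thm transfer}(iii), each gives a non-zero linear form on our space of pairs.

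Choose a pair on which neither form vanishes. This choice involves only $\pi_v$. Put
$$
c_{\pi_\infty}=\prod_{v\mid\infty}\kappa_v\,\frac{I_{\Pi_v}(f'_v)}{J_{\pi_v}(f_v)}\ne0 .
$$
At the finite places use the same functions as in case (1). Since $\prod_v\kappa_v=1$, Corollary \ref{cor id} gives \eqref{goal} with $c=c_{\pi_\infty}$. \qed

\part{Local theory}

It remains to prove Theorem \ref{thm local}(2). We drop the index $v$, so that $E/F$ is a quadratic extension of $p$-adic fields, and we identify groups with their $F$-points. Let $\fko$ be the ring of integers of $F$ and $\varpi$ a uniformizer. There is no restriction on $p$ or on ramification. For a lattice $L$, we write $L^\perp$ for its annihilator under the pairing at hand, so that $(L\cap L')^\perp=L^\perp+L'^\perp$.

\section{Harmonic analysis on the Lie algebras}

\subsection{Transfer and Fourier transform.}
For regular semisimple $X\in\fks$ and $Y\in\fku$, put
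$$
O(X,\varphi')=\int_{\GL_n(F)}\varphi'(h^{-1}Xh)\,\eta(\delta(h^{-1}Xh))\,dh,\qquad O(Y,\varphi)=\int_H\varphi(h^{-1}Yh)\,dh .
$$
We say that $X$ matches $Y$ if they are $\GL_n(E)$-conjugate. Every such $Y$ matches some $X$, and the other elements of $\fku$ form a null set. The functions $\varphi'$ and $\varphi$ match if $O(X,\varphi')=O(Y,\varphi)$ whenever $X$ matches $Y$. On either space, put $\wh\varphi(X)=\int\varphi(Y)\psi(-\tr XY)\,dY$.

\begin{thm}[{\cite[\S\S3--4, Theorem 4.17]{ZhF}, \cite[\S3.4.2]{Ch}}]\label{thm fourier}
Every $\varphi'\in\Cc(\fks)$ matches some $\varphi\in\Cc(\fku)$. If $\varphi'$ matches $\varphi$, then $\wh{\varphi'}$ matches $\kappa\wh\varphi$, where $\kappa$ is a constant of the form \eqref{kappa}.
\end{thm}

For $f'\in\Cc(G')$ and $f\in\Cc(G)$, put $\wt f(x)=\int_Hf(h,hx)\,dh$ for $x\in U(V)$, and
$$
f'_\nat(X)=\int_{\GL_n(E)}\int_{\GL_{n+1}(F)}f'(h_1,h_1(1+\tau X)h)\,\eta(h)^n\,dh\,dh_1,\qquad f_\nat=\wt f\circ\fkc .
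$$
Both functions are extended by zero outside the domain of $\fkc$. Every function in $\Cc(U(V))$ is of the form $\wt f$.

\begin{lem}\label{lem descent}
Suppose that $1+s$ is invertible on the support of $f'$, with $s$ as in \S4.1, and that $1+x$ is invertible on the support of $\wt f$. If $f'_\nat$ matches $f_\nat$, then $f'$ matches $f$.
\end{lem}

\begin{proof}
On matching orbits with the eigenvalue $-1$, both orbital integrals vanish. The other matching orbits have representatives $(1,1+\tau X)$ and $(1,\fkc(Y))$, where $X$ matches $Y$. By \eqref{omega} and a change of variables, the two sides of the matching condition are then $O(X,f'_\nat)$ and $O(Y,f_\nat)$.
\end{proof}

\subsection{A ball around the regular nilpotent element.}
Let $X^\flat$ be the upper left $n\times n$ block of $X$. Let $\inv(X)$ be the list of the $2n+1$ non-leading coefficients of the characteristic polynomials of $X$ and $X^\flat$. Let $\xi$ be the matrix with $1$ in the positions $(i+1,i)$ and $0$ elsewhere. Then $\delta(\xi)=1$ and $\inv(\xi)=0$. The following lemma is an integral form of the regular section in \cite[\S6]{Zh}.

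\begin{lem}\label{lem section}
Let $A$ be a commutative ring.
\begin{itemize}
\item[(i)] Let $Z,Z'\in M_{n+1}(A)$ have the same invariants, with $\delta(Z)$ and $\delta(Z')$ invertible. Then $Z'=h^{-1}Zh$ for a unique $h\in\GL_n(A)$, namely $h=\delta(Z)^{-1}\delta(Z')$.
\item[(ii)] For an ideal $\mathfrak a$, each point of $\mathfrak a^{\oplus(2n+1)}$ is $\inv(Z)$ for some $Z\in\xi+M_{n+1}(\mathfrak a)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Cayley--Hamilton, $\delta(Z)Z\delta(Z)^{-1}$ is a companion matrix that depends only on $\inv(Z)$. So $h=\delta(Z)^{-1}\delta(Z')$ conjugates $Z$ to $Z'$. The last row of $\delta(Z)$ is $e$. Its last column depends only on $\inv(Z)$, because
$$
\sum_{i\ge0}(eZ^i\,{}^te)\,T^{-i-1}=\det(T-Z^\flat)/\det(T-Z).
$$
Hence $h$ fixes $e$ and ${}^te$, that is, $h\in\GL_n(A)$. Uniqueness follows from $\delta(h^{-1}Zh)=\delta(Z)h$.

(ii) Let $Z=\left(\begin{smallmatrix}Z^\flat&u\\e&z\end{smallmatrix}\right)$, where $Z^\flat$ is the companion matrix of a monic polynomial $p$, agreeing with $\xi^\flat$ outside its last column. Then $\det(T-Z)=(T-z)p(T)-\sum_iu_iT^{i-1}$. Division by $p$ gives $z$ and $u$. If the two prescribed polynomials are $T^n$ and $T^{n+1}$ modulo $\mathfrak a$, then $Z\equiv\xi$ modulo $\mathfrak a$.
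\end{proof}

Fix $r\ge1$ with $\eta(1+\varpi^r\fko)=1$. Put $U_i=1+\varpi^iM_n(\fko)$ and $B=\varpi^r\fko^{2n+1}$. \emph{From now on}
$$
\varphi'=\vol(U_r)^{-1}\,1_{\xi+\varpi^rM_{n+1}(\fko)}.
$$

\begin{cor}\label{cor one}
We have $O(X,\varphi')=1$ for regular semisimple $X$ with $\inv(X)\in B$.
\end{cor}

\begin{proof}
On the support of $\varphi'$ we have $\delta\equiv1$ modulo $\varpi^r$. By Lemma \ref{lem section}, the set of $h$ that conjugate $X$ into this support is exactly one coset of $U_r$.
\end{proof}

For $t\in F^\times$ and a test function $\varphi$ on $\fks$ or $\fku$, let $\varphi_t$ be the Fourier transform of $Y\mapsto\varphi(tY)$. Its support shrinks to $0$ as $t\to0$. For the characteristic function of a coset of a lattice,
\begin{equation}\label{packet}
(1_{Z+L^\perp})_t(X)=\vol(tL)^{-1}\,\psi(-t^{-1}\tr ZX)\,1_{tL}(X).
\end{equation}

\section{The spherical character in the general linear group case}

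Let $\varpi^d\fko$ be the largest fractional ideal on which $\psi$ is trivial. In this section $m\ge r$ is a large integer, and
$$
t=\varpi^{2m-d}\in\fko,\qquad R=\fko+\tau\fko,\qquad K_k=1+\varpi^mM_k(R).
$$
The order $R$ has annihilator $\varpi^dR$ under $\psi_E(zz')$. Hence $\varpi^mR$ is its own annihilator under $\psi_E(t^{-1}zz')$. The number $\mu=\vol(\varpi^m\fko)$ satisfies $\mu^2=|t|$.

\begin{thm}\label{thm gl}
For all large $m$ there is a function $f'\in\Cc(K_n\times K_{n+1})$ with $f'_\nat=\eta(t)^\nu\varphi'_t$ and $I_\Pi(f')=1$.
\end{thm}

\subsection{Howe vectors.}
For $Z\in M_k(\fko)$, the formula
$$
\theta_Z(x)=\psi_E(t^{-1}\tr Z(x-1))
$$
defines a character of $K_k$. It depends only on $Z$ modulo $\varpi^m$. In the next lemma, $\xi$ has size $k$, and $a_k=\diag(t^{-k},\dots,t^{-1})\in\GL_k(F)$. Both parts of the lemma are in substance known (\cite{Ho}, \cite{Ro}).

\begin{lem}\label{lem howe}
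Let $\sigma$ be an irreducible unitary generic representation of $\GL_k(E)$, in its Whittaker model for $\psi_E$. For all large $m$ the following hold.
\begin{itemize}
\item[(i)] If $\theta_Z$ occurs in $\sigma$, then $\det(T-Z)\equiv T^k$ modulo $\varpi^m$.
\item[(ii)] The $\theta_\xi$-isotypic subspace is a line. It is spanned by a function $w$ with $w(a_{k-1})=1$ whose restriction to $\GL_{k-1}(E)$ has support $N_{k-1}(E)a_{k-1}K_{k-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Fix $m_0\geq1$ such that $K'=1+\varpi^{m_0}M_k(R)$ fixes a non-zero vector, and let $m\ge m_0$. A non-zero $\theta_Z$-eigenvector is not orthogonal to all translates of that vector. So $\theta_Z$ is trivial on $K_k\cap gK'g^{-1}$ for some $g$. Taking annihilators gives
$$
Z\in\varpi^mM_k(R)+g\,\varpi^{2m-m_0}M_k(R)\,g^{-1}.
$$
Thus $Z$ is congruent modulo $\varpi^mR$ to a matrix whose characteristic polynomial is $T^k$ modulo $\varpi^mR$.

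(ii) Write $w^a(g)=w(a_{k-1}g)$. Under left translation by $u\in N_k(E)$, this function is multiplied by $\psi_E(t^{-1}\sum u_{i,i+1})$. On $N_k(E)\cap K_k$ this character agrees with $\theta_\xi$.

Suppose that $w$ is isotypic and that $w^a(g)\ne0$, where $g\in\GL_j(E)$ and $1\le j<k$. For a column $x\in\varpi^mR^j$, the identity $gu(x)=u(gx)g$ in $\GL_{j+1}(E)$ gives $\psi_E(t^{-1}ex)=\psi_E(t^{-1}egx)$. Hence $eg\equiv e$ modulo $\varpi^mR$, and $g\in N_j(E)\GL_{j-1}(E)K_j$. By induction on $j$, we get $g\in N_j(E)K_j$. This proves the claim on the support. It also shows that $w^a(1)$ determines $w$ on $P_k(E)$. Since $\vartheta$ is positive definite, $w^a(1)$ determines $w$.

For existence, fix $w_0\in\sigma$ with $w_0(1)=1$. For large $m$ it is fixed by $K_k$. Let $w$ be the projection of $\sigma(a_{k-1})^{-1}w_0$ to the isotypic subspace. Then $w(a_{k-1})$ is the average over $x\in K_k$ of $w_0(a_{k-1}xa_{k-1}^{-1})\theta_\xi(x)^{-1}$. Write $x=ub$ in $K_k$, with $u$ upper unipotent and $b$ lower triangular. Then $a_{k-1}ba_{k-1}^{-1}\in K_k$ and $\theta_\xi(b)=1$, so the function being averaged is identically $1$.
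\end{proof}

We apply the lemma to $\Pi_{n+1}$, and its complex conjugate to $\Pi_n$. For $Z\in M_{n+1}(\fko)$, define a function $e_Z$ supported on $K_n\times K_{n+1}$ by
$$
e_Z(x,y)=\vol(K_n\times K_{n+1})^{-1}\,\theta_{Z^\flat}(x)\,\theta_Z(y)^{-1}.
$$
The operator $\Pi(e_Z)$ is the orthogonal projection on the $\theta_{Z^\flat}^{-1}\otimes\theta_Z$-isotypic subspace.

\begin{lem}\label{lem volume}
For large $m$ we have $I_\Pi(e_\xi)=\eta(t)^\nu\vol(U_m)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem howe}(ii), $\Pi(e_\xi)$ projects on the line of a vector $w=w_n\otimes w_{n+1}$. Thus $I_\Pi(e_\xi)=\lambda(w)\ov{\beta(w)}/\vartheta(w,w)$.

Let $V_k$ be the volume of the image of $a_k(K_k\cap\GL_k(F))$ in $N_k(F)\bs\GL_k(F)$. Conjugation by $a_k$ multiplies the $(i,j)$ entry by $t^{i-j}$, and $|t|=\mu^2$. Hence
$$
V_k=\mu^{k^2}\prod_{1\le i<j\le k}\mu^{2(j-i)-1},\qquad V_n/V_{n-1}=\mu^{n^2}=\vol(U_m).
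$$
The corresponding volume over $E$ is $V_k^2$.

The central character of $\Pi_n$ is trivial on $F^\times$, by the equivariance of $\beta$. Since $a_n=t^{-1}\diag(a_{n-1},1)$, it follows that $w_n(a_n)=1$. So $w_nw_{n+1}$ is the characteristic function of $N_n(E)a_nK_n$, and
$$
\lambda(w)=V_n^2,\qquad\vartheta(w,w)=V_{n-1}^2V_n^2 .
$$
A point of $N_k(E)a_kK_k$ is uniquely $ua_kb$ with $u\in N_k(E)$ and $b\in K_k$ lower triangular. If the point is $F$-rational, then so are $u$ and $b$. As $\psi_E$ is trivial on $F$, the function $w_{k+1}$ equals $1$ there. Therefore
$$
\beta(w)=\eta(a_{n-1})^{n-1}\eta(a_n)^n\,V_{n-1}V_n=\eta(t)^\nu\,V_{n-1}V_n ,
$$
because $(n-1)(\nu-n)+n\nu\equiv\nu$ modulo $2$. Hence $I_\Pi(e_\xi)=\eta(t)^\nu V_n/V_{n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm gl}.}
Let $Z$ run over $\xi+\varpi^rM_{n+1}(\fko)$ modulo $\varpi^m$, and put
$$
f'=\eta(t)^\nu\vol(U_r)^{-1}\sum_Ze_Z .
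$$

We first compute $(e_Z)_\nat$. The character $\theta_Z$ restricts to $\theta_{Z^\flat}$ on $K_n$, so the integral over $h_1$ only contributes $\vol(K_n)$. The matrix $(1+\tau X)h=h+\tau Xh$ lies in $K_{n+1}$ exactly when $h\equiv1$ and $X\equiv0$ modulo $\varpi^m$. In that case $\theta_Z$ takes the value $\psi(t^{-1}\tr ZX)$ on it. By \eqref{packet},
$$
(e_Z)_\nat(X)=\mu^{-(n+1)^2}\psi(-t^{-1}\tr ZX)\,1_{\varpi^mM_{n+1}(\fko)}(X)=(1_{Z+\varpi^mM_{n+1}(\fko)})_t(X).
$$
Summing over $Z$ gives $f'_\nat=\eta(t)^\nu\varphi'_t$.

By Lemma \ref{lem howe}(i), $\Pi(e_Z)=0$ unless $\inv(Z)\equiv0$ modulo $\varpi^m$. By Lemma \ref{lem section}(i) over $\fko/\varpi^m$, the remaining $Z$ are the $h^{-1}\xi h$ with $h\in U_r/U_m$, each obtained once. For these, $e_Z$ is conjugate to $e_\xi$ by $(h,h)\in H_1\cap H_2$. This element fixes both $\lambda$ and $\beta$, so $I_\Pi(e_Z)=I_\Pi(e_\xi)$. Lemma \ref{lem volume} now gives $I_\Pi(f')=\vol(U_r)^{-1}[U_r:U_m]\vol(U_m)=1$. \qed

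\section{The spherical character in the unitary group case}

Let $\pi$ be an irreducible tempered representation of $G$ with $\alpha\ne0$. For $i\in\mathbb Z$, put $L(i)=\fku\cap\varpi^iM_{n+1}(\CO_E)$. For $i\ge1$, put
$$
K(i)=U(V)\cap(1+2\tau\varpi^iM_{n+1}(\CO_E)).
$$
Since $\fkc^{-1}(1+2\tau y)=y(1+\tau y)^{-1}$, we have $\fkc(L(i))=K(i)$ and
\begin{equation}\label{additive}
\fkc^{-1}(xx')\equiv\fkc^{-1}(x)+\fkc^{-1}(x')\pmod{L(2i)}\qquad(x,x'\in K(i)).
\end{equation}
Let $L_W(i)\subset L(i)$ and $K_W(i)=K(i)\cap H$ be the same objects for $W$. The annihilator $L_W(i)^\perp$ is taken among the self-adjoint endomorphisms of $W$.

In this section $t=\varpi^k$ with $k$ large. For $\varphi\in\Cc(\fku)$, the function $\varphi_t$ is then supported in $L(1)$. We write $\wt\varphi_t$ for the function on $U(V)$ that is supported in $K(1)$ and satisfies $\wt\varphi_t\circ\fkc=\varphi_t$.

\begin{thm}\label{thm u}
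Let $\varphi\in\Cc(\fku)$ satisfy $O(Y,\varphi)=1$ for all regular semisimple $Y$ with $\inv(Y)\in B$. For all large $k$, we have $J_\pi(f)=1$ whenever $\wt f=\wt\varphi_t$.
\end{thm}

\subsection{An integral formula.}
By (A1) and (A2), $\alpha(u,u')=\ell(u)\ov{\ell(u')}$ for a non-zero $H$-invariant linear form $\ell$. Fix $u_0$ with $\ell(u_0)=1$. For $x\in U(V)$, put
$$
\Phi(x)=\ell(\pi(1,x)u_0),\qquad O(x,\wt f)=\int_H\wt f(hxh^{-1})\,dh .
$$
The next lemma is due to Ichino and Zhang \cite{IZ}. It holds at split finite places too, with the same proof.

\begin{lem}\label{lem IZ}
For $f\in\Cc(G)$ we have, with absolute convergence,
$$
J_\pi(f)=\int_H\int_Gf(g)\,\ell(\pi(gh)u_0)\,dg\,dh=\int_{U(V)}O(x,\wt f)\,\Phi(x)\,dx .
$$
In particular, $J_\pi$ is given by a locally integrable function on $G$.
\end{lem}

\begin{proof}
Let $u_f$ be the vector with $\ell(\pi(f)u)=\pair{u,u_f}$ for all $u$. Then
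$$
J_\pi(f)=\ov{\ell(u_f)}=\alpha(u_0,u_f)=\int_H\ell(\pi(f)\pi(h)u_0)\,dh .
$$
Next, $|\ell(\pi(gh)u_0)|=|\alpha(\pi(gh)u_0,u_0)|\ll\int_H\Xi(h'gh)\,dh'$ by \cite{CHH}. The identity $\int_K\Xi(xky)\,dk=\Xi(x)\Xi(y)$, for a special maximal compact subgroup $K$ of volume one (\cite[\S II.1]{Wa}), gives $\int_G|f(g)|\Xi(h'gh)\,dg\ll\Xi(h')\Xi(h)$. So the double integral converges absolutely by (A2). For the second equality, write $g=(g_n,g_nx)$, so that $\ell(\pi(gh)u_0)=\Phi(h^{-1}xh)$.
\end{proof}

Since $\Phi=1$ near $1$, the lemma shows that $O(\cdot,1_{L(i)})$ is integrable on $L(i)$ for large $i$. By homogeneity this holds for all $i$. Thus
\begin{equation}\label{conv}
\int_H\int_\fku|\varphi(hXh^{-1})\Psi(X)|\,dX\,dh<\infty\qquad(\varphi,\Psi\in\Cc(\fku)).
\end{equation}

\subsection{Proof of Theorem \ref{thm u}.}
Fix $j\ge1$ such that $K_W(j)\times K(j)$ fixes $u_0$. Then $\Phi$ is constant on each double coset $Q=K_W(j)xK(j)$ in $U(V)$. For $\chi\in\Cc(\fku)$, put
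$$
T(\chi,t,Q)=\int_QO(x,\wt\chi_t)\,dx=\int_H\int_{U(V)}\wt\chi_t(x)\,1_Q(h^{-1}xh)\,dx\,dh .
$$
By Lemma \ref{lem IZ}, $J_\pi(f)=\sum_Q\Phi(Q)\,T(\varphi,t,Q)$. As $\Phi(1)=1$, it suffices to find $k_0$ such that
\begin{equation}\label{claim}
T(\varphi,\varpi^k,Q)=1_Q(1)\qquad\text{for all $k\ge k_0$ and all $Q$.}
\end{equation}

\emph{Step 1: for each $Q$, the equality holds for large $k$.}
Let $\mathcal U$ be the set of $x\in U(V)$ for which $\det\frac{1+x}2$ is a unit. It is open, closed and stable under conjugation, it contains $K(1)$, and $\fkc^{-1}$ is defined on it. Let $\Psi_Q\in\Cc(\fku)$ be the characteristic function of $\fkc^{-1}(Q\cap\mathcal U)$, multiplied by the Jacobian of $\fkc$. Apply Parseval's formula for each $h\in H$. With \eqref{conv}, which justifies the changes in the order of integration, we get
\begin{equation}\label{parseval}
T(\chi,t,Q)=\int_\fku O(X,\chi_t)\,\Psi_Q(X)\,dX=\int_\fku O(tY,\chi)\,\wh{\Psi_Q}(Y)\,dY .
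\end{equation}
For large $k$ we have $\inv(tY)\in B$ on the support of $\wh{\Psi_Q}$. Then
$$
T(\varphi,t,Q)=\int_\fku\wh{\Psi_Q}(Y)\,dY=\Psi_Q(0)=1_Q(1).
$$

\emph{Step 2: if $\inv\ne0$ on the support of $\chi$, then $T(\chi,\varpi^k,Q)=0$ for all $Q$, once $k$ is large in terms of $\chi$ alone.}
For each $Y$ in the support, $Y$ or $Y^\flat$ is not nilpotent. By compactness and linearity, we may assume that $\chi$ is the characteristic function of $Y+L(-b)^\perp$, where one of the compact sets
$$
Y+L(-b)^\perp,\qquad Y^\flat+L_W(-b)^\perp
$$
contains no nilpotent element. By \eqref{packet}, $\wt\chi_t$ is a multiple of the function $\theta(\fkc(X))=\psi(-t^{-1}\tr YX)$ on $K(k-b)$, extended by zero. By \eqref{additive}, $\theta$ is a character of $K(k-b)$ for large $k$.

The function $x\mapsto1_Q(h^{-1}xh)$ is right invariant under $hK(j)h^{-1}$ and left invariant under $hK_W(j)h^{-1}$. Its integral against $\theta$ therefore vanishes, unless $\theta$ is trivial on the intersections of $K(k-b)$ with both of these groups. These intersections are the Cayley images of $tL(-b)\cap hL(j)h^{-1}$ and $tL_W(-b)\cap hL_W(j)h^{-1}$. Taking annihilators, we see that triviality means
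$$
Y\in L(-b)^\perp+h\,tL(j)^\perp h^{-1}\quad\text{and}\quad Y^\flat\in L_W(-b)^\perp+h\,tL_W(j)^\perp h^{-1}.
$$
As $k\to\infty$, the characteristic polynomials of the elements of $h\,tL(j)^\perp h^{-1}$ and $h\,tL_W(j)^\perp h^{-1}$ tend to those of nilpotent matrices, uniformly in $h$. If the two conditions could be met for arbitrarily large $k$, each of the two compact sets would contain a nilpotent element. So for large $k$, the inner integral in $T$ vanishes for every $h$ and every $Q$.

\emph{Step 3: conclusion.}
Put $\chi(Y)=\varphi(Y)-\varphi(\varpi Y)$, so that $\chi_t=\varphi_t-\varphi_{\varpi t}$. Write $\chi=\chi'+\chi''$, where $\chi''=\chi\cdot(1_B\circ\inv)$. All regular semisimple orbital integrals of $\chi''$ vanish. By \eqref{parseval}, $T(\chi'',t,Q)=0$ as soon as $\chi''_t$ is supported in $L(1)$. Step 2 applies to $\chi'$. Hence there is $k_0$, independent of $Q$, such that
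$$
T(\varphi,\varpi^k,Q)=T(\varphi,\varpi^{k+1},Q)\qquad(k\ge k_0).
$$
By Step 1 this constant value is $1_Q(1)$. This proves \eqref{claim}. \qed

\subsection{Completion of the proof of Theorem \ref{thm local}.}
By Theorem \ref{thm fourier}, $\varphi'$ matches some $\varphi\in\Cc(\fku)$. By Corollary \ref{cor one}, $\varphi$ satisfies the hypothesis of Theorem \ref{thm u}. Since $\det\delta$ is homogeneous of degree $\nu$, the function $\eta(t)^\nu\varphi'(t\,\cdot)$ matches $\varphi(t\,\cdot)$. By Theorem \ref{thm fourier} again, $\eta(t)^\nu\varphi'_t$ matches $\kappa\varphi_t$.

Take $t=\varpi^{2m-d}$ with $m$ large. Let $f'$ be as in Theorem \ref{thm gl}, and choose $f$ with $\wt f=\kappa\wt\varphi_t$. On the support of $f'$ we have $s\equiv1$ modulo $2\tau\varpi^m$, and $\wt f$ is supported in $K(1)$. So Lemma \ref{lem descent} applies, and $f'$ matches $f$. Theorems \ref{thm gl} and \ref{thm u} give $I_\Pi(f')=1$ and $J_\pi(f)=\kappa$. This proves Theorem \ref{thm local}(2), and with it Theorem \ref{thm main}. \qed

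\subsection{Concluding remark.}
We have compared $I_\Pi$ and $J_\pi$ on one pair of functions, which is all that Theorem \ref{thm main} requires. For their proportionality on all matching pairs, and for the value of the constant at a non-split real place, see \cite{BP2}.

\end{document}
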